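# The Jordan–Moore–Gibson–Thompson equation at and near the critical case: global existence, exact lifespan, and a sharp diffusivity threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study small solutions of the Jordan–Moore–Gibson–Thompson (JMGT) equation on $\mathbb R^n$. In the critical case of zero sound diffusivity we prove global existence for $n\ge4$, which was an open problem. For $n\le3$ we find the exact limit $s_*$ of the rescaled lifespan, with no sign or symmetry assumption on the data. For $n=3$ and small diffusivity $\gamma>0$ we prove that the amplitude separating global existence from blow-up is $(s_*+o(1))/\log(1/\gamma)$.

## 1. Introduction

The JMGT equation of nonlinear acoustics is
$$\tau\psi_{ttt}+\psi_{tt}-c^2\Delta\psi-b\Delta\psi_t=\partial_t\big(\kappa_0\psi_t^2+\ell_0|\nabla\psi|^2\big),\qquad b=\tau c^2+\delta,$$
where $\delta\ge0$ is the diffusivity of sound. Measure time in units of $b/c^2$ and length in units of $(b/c^2)\sqrt{b/\tau}$. The Cauchy problem on $\mathbb R^n$ becomes
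$$\begin{gathered}\psi_{ttt}+(1+\gamma)\psi_{tt}-\Delta\psi-\Delta\psi_t=\partial_tQ(\partial\psi),\\ (\psi,\psi_t,\psi_{tt})|_{t=0}=\varepsilon(\psi_0,\psi_1,\psi_2),\end{gathered}\tag{1.1}$$
with $\gamma=\delta/(\tau c^2)$, $\partial=(\partial_t,\nabla)$ and $Q(\partial\psi)=\kappa\psi_t^2+\ell|\nabla\psi|^2$.

We fix $\kappa>0$ and $\ell\ge0$, which covers the Kuznetsov and Westervelt nonlinearities, and put $\beta=\kappa+\ell$. The parameters that vary are $\varepsilon>0$ and $\gamma\in[0,1]$. The case $\gamma=0$ is called *critical*. We write $T^*$ for the lifespan.

### Previous results

- For fixed $\gamma>0$, small solutions are global. This is due to Racke and Said-Houari [RS] for $n=3$ (see also [S]) and to Chen and Takeda [CT] for all $n$. The proofs use dissipative decay, which disappears as $\gamma\to0$.
- For $\gamma=0$ and $n\le3$, Chen, Liu, Palmieri and Qin [CLPQ, Theorem 2.4] proved blow-up, with upper bounds on the lifespan, under additional conditions on the data.
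- For $\gamma=0$, global solutions are known when a memory damping is added [NS]. Without added damping, Chen, Liu and Luo [CLL, §1.1] stated in March 2026 that global existence for $n\ge4$ "remains an open question".
- On bounded domains, large data can blow up [NW], and the limit $\gamma\to0$ is understood locally in time [KN]. See [Ka] for a recent survey.

I know of no earlier matching lower bound for the critical lifespan, and of no earlier identification of the threshold amplitude as $\gamma\to0$.

### New results

Put
$$a=\frac{n-1}2,\qquad \Lambda(T)=\int_0^T(1+t)^{-a}\,dt,$$
and read $1/0$ as $\infty$. Let $\Gamma$ range over the fields $\partial_j$ and $\Omega_{ij}=x_i\partial_j-x_j\partial_i$. With $N=n+1$, let $X$ be the space with norm
$$\|f\|^2=\sum_{|\alpha|\le N}\|\Gamma^\alpha f\|_{L^2}^2 .$$

**Theorem 1 (global existence).** *Let $n\ge3$, and let $Q$ be any real quadratic form. Put*
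$$\mathcal N=\sum_{j=0}^2\|\nabla^j\psi_0\|+\sum_{j=1}^2\big(\|\psi_j\|+\||\nabla|^{-1}\psi_j\|\big),$$
*which is finite for Schwartz data. There are $c_1,C>0$, depending only on $n$ and $Q$, such that*
$$\varepsilon\mathcal N\Lambda(1/\gamma)\le c_1\quad\Longrightarrow\quad T^*=\infty\ \text{ and }\ \sup_t\|\partial\psi(t)\|\le C\varepsilon\mathcal N .$$
*For $n\ge4$ we have $\Lambda(\infty)<\infty$, so small solutions are global uniformly in $\gamma\in[0,1]$. If $n\ge4$ and $\gamma=0$, there is also a free wave $\psi_+$ with $\|\partial(\psi-\psi_+)(t)\|\to0$.*

Now let $n\le3$, and let the $\psi_j$ be smooth and supported in $|x|\le R$, with $R\ge1$. Let $z_L$ be the free wave with data
$$z_0=\psi_0+\psi_1,\qquad z_1=\psi_1+\psi_2 .$$
Its radiation field is $Z_0(q,\omega)=\lim_{r\to\infty}r^az_L(r+q,r\omega)$, for $q\in\mathbb R$ and $\omega\in\mathbb S^{n-1}$. Define the memory operator
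$$Kf(q)=\int_{-\infty}^qe^{-(q-q')}f(q')\,dq'.$$
The *profile equation* is the following ordinary differential equation in the space of bounded continuous functions of $(q,\omega)$:
$$2\bar U_s=\beta(1-K)(\bar U^2),\qquad \bar U|_{s=0}=U_0:=(1-K)Z_0. \tag{1.2}$$
Let $s_*\in(0,\infty]$ be its maximal time of existence. It does not depend on $\varepsilon$ or $\gamma$.

**Theorem 2 (exact lifespan).** *Let $n\le3$ and $\gamma=0$. As $\varepsilon\to0$,*
$$\varepsilon T^*\to s_*\ \ (n=1),\qquad 2\varepsilon\sqrt{T^*}\to s_*\ \ (n=2),\qquad \varepsilon\log T^*\to s_*\ \ (n=3).$$
*For $n=1,2$ the same holds if $\gamma=o(\varepsilon^n)$. Moreover,*
$$\frac{2}{\beta\sup U_0}\le s_*\le\frac{8}{\beta\sup\big(e^{-(q+R)}(1+K)Z_0\big)}. \tag{1.3}$$
*If $(z_0,z_1)\ne(0,0)$, then $s_*<\infty$ for $n=3$, and also for $n=1,2$ provided $\int z_1\,dx\ge0$.*

**Theorem 3 (sharp threshold).** *Let $n=3$.*

1. *If $0<S<s_*$, there is $\varepsilon_0>0$ such that $T^*=\infty$ whenever $\varepsilon\le\varepsilon_0$ and $e^{-S/\varepsilon}\le\gamma\le1$.*
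2. *If $S>s_*$, then $\varepsilon\log T^*\to s_*$ as $\varepsilon\to0$, uniformly in $0\le\gamma\le e^{-S/\varepsilon}$. In particular these solutions blow up.*

When $s_*=\infty$, Theorem 2 says only that the rescaled lifespan diverges. It does not assert global existence.

### Method and credit

The starting point is the work of Lasiecka and Wang [LW] on the linear equation. They use the combination $z=\psi+\psi_t$, which goes back to [KLM], to read the equation as a wave equation with memory. They obtain integrated decay from an energy identity followed by the multiplier $\psi$. We apply this scheme to a time primitive of $z$ and track the dependence on $\gamma$. Both the nonlinearity and the diffusivity then act through the bounded operator $1-K$.

We combine this with the weighted estimates of Keel, Smith and Sogge [KSS] and the slow-time approximation of John [J2] and Hörmander [H]. Integrating in time to expose a positive nonlinearity is an idea of John [J1], and Section 6 uses test functions in the manner of [MP]. The sharp upper bound on $T^*$ rests on a Riccati inequality for $(1+K)Z$, where $Z$ is the rescaled $z$. That inequality remains valid for the true solution after the approximation has broken down.

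## 2. Preliminaries

Write $\Box=\partial_t^2-\Delta$, $r=|x|$, $\omega=x/r$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. The operator $K$ also acts on functions of $t\ge0$, extended by zero to $t<0$. Put
$$\|f\|_*^2=\sum_{|\alpha|\le N}\|\langle x\rangle^{-a/2}\Gamma^\alpha f\|_{L^2}^2,\qquad |f|_\infty=\sum_{|\alpha|\le N}\|\Gamma^\alpha f\|_{L^\infty}.$$
The fields $\Gamma$ commute with $\Box$, $\partial_t$ and $K$. Their commutators with $\partial$ are constant linear combinations of $\partial$. So the linear estimates below need only be proved with $N=0$.

The next two lemmas are essentially from [KSS]. We include the short proofs.

**Lemma 4.** *We have*
$$|f(x)|\le C\langle x\rangle^{-a}\|f\|,\qquad \|fg\|\le C\|f\|_*\|g\|_*,\qquad \|fg\|\le C|f|_\infty\|g\|.$$

*Proof.* Let $A_j=\{j\le|x|\le j+1\}$ and $k=\lfloor n/2\rfloor+1$. Sobolev's inequality on $[j,j+1]\times\mathbb S^{n-1}$, or on the unit ball if $j=0$, gives
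$$\sup_{A_j}|f|\le C\langle j\rangle^{-a}\sum_{|\alpha|\le k}\|\Gamma^\alpha f\|_{L^2(A_j)}.$$
This proves the first bound. In each Leibniz term of $\Gamma^\alpha(fg)$, one factor carries at most $\lfloor N/2\rfloor=N-k$ fields. Hence, with $\|\cdot\|_{A_j}$ the norm restricted to $A_j$,
$$\|fg\|^2\le C\sum_j\langle j\rangle^{-2a}\|f\|_{A_j}^2\|g\|_{A_j}^2\le C\|f\|_*^2\|g\|_*^2 .$$
The third bound is Leibniz's rule. ∎

**Lemma 5.** *For every compact time interval $I$,*
$$\int_I\|\partial y\|_*^2\,dt\le C\Lambda(|I|)\Big(\inf_I\|\partial y\|+\int_I\|\Box y\|\,dt\Big)^2 .$$

*Proof.* By Duhamel's formula and Minkowski's inequality, it suffices to show
$$\int_I\int\langle x\rangle^{-a}|e^{it|\nabla|}f|^2\,dx\,dt\le C\Lambda(|I|)\|f\|_{L^2}^2 .$$
This is trivial for $T=|I|\le1$, so let $T>1$.

Split $\hat f$ into $2n$ pieces, each supported in a cone $\pm\xi_j\ge|\xi|/\sqrt n$. On such a cone, change variables from $\xi_j$ to $|\xi|$. Apply Plancherel's theorem in $t$ and in the space variables $x'$ other than $x_j$. For that piece we get $\iint|e^{it|\nabla|}f|^2\,dt\,dx'\le C\|f\|_{L^2}^2$, uniformly in $x_j$. Therefore
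$$\int_{\mathbb R}\int_{|x|\le\rho}|e^{it|\nabla|}f|^2\,dx\,dt\le C\rho\|f\|_{L^2}^2 .$$
Use this on the unit ball and on dyadic shells up to radius $T$. For $|x|\ge T$ use conservation of the $L^2$ norm. The resulting constant is at most $C\sum_{1\le2^j\le2T}2^{j(1-a)}+CT^{1-a}\le C\Lambda(T)$. ∎

**Local theory.** Put $z=\psi+\psi_t$ and $F=Q(\partial\psi)-\gamma\psi_t$. Equation (1.1) reads
$$\Box z=\partial_tF. \tag{2.1}$$
With $m=F-\Box\psi$, it is equivalent to the semilinear system
$$\Box\psi=F-m,\qquad m_t+m=F .$$
By Lemma 4, $X$ is an algebra. Picard iteration therefore gives a unique maximal solution with $\psi,\partial\psi,m\in C([0,T^*);X)$. If $T^*<\infty$, then $\|\partial\psi\|$ is unbounded.

For smooth data supported in $|x|\le R$, the iteration preserves the support condition $|x|\le t+R$. Moser's inequality $\|Q(p)\|_{H^k}\le C\|p\|_{L^\infty}\|p\|_{H^k}$ then shows that the solution is smooth, and that $T^*<\infty$ forces $\partial\psi$ to be unbounded in $L^\infty$.

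## 3. A uniform linear estimate and the proof of Theorem 1

**Lemma 6.** *Let $n\ge1$ and $0\le\gamma\le1$. Suppose that on $[0,T]$*
$$\Box w+\gamma\psi_t=f,\qquad \psi_t+\psi=w_t . \tag{3.1}$$
*Put $m=\psi_t+\Delta(\psi-w)$ and*
$$D(t)=\|\partial w\|+\|\psi\|+\|\partial\psi\|+\|m\|,\qquad B=D(0)+\int_0^T\|f\|\,dt .$$
*Then, with $C$ depending only on $n$,*
$$\sup_{[0,T]}D\le CB,\qquad \int_0^T\|\partial\psi\|_*^2\,dt\le C\Lambda\big(\min\{T,1/\gamma\}\big)B^2 .$$

*Proof.* We take $N=0$. From (3.1) we get $m_t=\Box\psi$ and $m_t+m=f-\gamma\psi_t$. Solving the first-order equations gives
$$\begin{aligned}\psi&=e^{-t}\psi(0)+Kw_t,\\ \partial\psi&=e^{-t}\partial(\psi-w)(0)+(1-K)\partial w,\\ m&=e^{-t}m(0)+K(f-\gamma\psi_t).\end{aligned}\tag{3.2}$$

*Energy.* Multiply the wave equation by $w_t=\psi+\psi_t$:
$$\frac12\frac d{dt}\big(\|\partial w\|^2+\gamma\|\psi\|^2\big)+\gamma\|\psi_t\|^2=(f,w_t).$$
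Thus $\sup\|\partial w\|^2+\gamma\int_0^T\|\psi_t\|^2\le CB^2$. By (3.2) and Young's inequality, $\sup D\le CB$ and $\int_0^T\|m\|^2\le CB^2$.

*The multiplier $\psi$.* Since $(\psi_t-m)_t=\Delta\psi$,
$$\|\nabla\psi\|^2=(\psi_t-m,\psi_t)-\frac d{dt}(\psi_t-m,\psi).$$
Integrating and using the previous bounds, we obtain
$$\gamma\int_0^T\|\partial\psi\|^2\,dt\le CB^2. \tag{3.3}$$

*The weighted bound.* Write $\Box\psi=h_1+h_2$, with $h_1=(1-K)f-e^{-t}m(0)$ and $h_2=-\gamma(1-K)\psi_t$. Then
$$\int_0^T\|h_1\|\le CB,\qquad\int_0^T\|h_2\|^2\le C\gamma B^2 .$$
If $T\le1/\gamma$, then $\int_0^T\|\Box\psi\|\le CB$, and Lemma 5 finishes the proof.

Otherwise, partition $[0,T]$ into intervals of length between $1/(2\gamma)$ and $1/\gamma$. Apply Lemma 5 on each, bound the infimum by the mean, and sum:
$$\int_0^T\|\partial\psi\|_*^2\le C\Lambda(1/\gamma)\Big(\gamma\int_0^T\|\partial\psi\|^2+\Big(\int_0^T\|h_1\|\Big)^2+\frac1\gamma\int_0^T\|h_2\|^2\Big).$$
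By (3.3), the right side is at most $C\Lambda(1/\gamma)B^2$. ∎

**Proof of Theorem 1.** Put
$$w=\Delta^{-1}\big(z_t(0)-F(0)\big)+\int_0^tz\,dt'. \tag{3.4}$$
By (2.1), $\Box w=F$. So (3.1) holds with $f=Q(\partial\psi)$, and the two definitions of $m$ agree.

The functions $\Gamma^\alpha Q(\partial\psi(0))$ lie in $L^1\cap L^2$, which embeds in $\dot H^{-1}$ for $n\ge3$. Hence $D(0)\le C\varepsilon\mathcal N$ when $\varepsilon\mathcal N\le1$.

For $t_0\le t<T^*$, let $y(t)=\int_{t_0}^t\|Q(\partial\psi)\|$. Lemmas 4 and 6 give
$$y\le C_1\Lambda(1/\gamma)\big(D(t_0)+y\big)^2 .$$
Put $c_0=1/(8C_1)$. If $D(t_0)\Lambda(1/\gamma)\le c_0$, continuity gives $y\le D(t_0)$, so $D\le CD(t_0)$ on $[t_0,T^*)$. We have proved
$$D(t_0)\Lambda(1/\gamma)\le c_0\ \text{ for some }t_0<T^*\quad\Longrightarrow\quad T^*=\infty. \tag{3.5}$$
Taking $t_0=0$ gives global existence and the stated bound.

If $\gamma=0$ and $n\ge4$, then $\Box\psi=(1-K)Q-e^{-t}m(0)$ belongs to $L^1(0,\infty;X)$. Duhamel's formula gives scattering. ∎

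## 4. The profile equation

From now on $n\le3$, and the data are smooth and supported in $|x|\le R$. Put $\hat\omega=(1,-\omega)$, so that $Q(\hat\omega)=\beta$.

We use three classical facts about free waves; see [H, §6.2], [F] and [DKM, Theorem 2.1]. For $n=1$ they follow from d'Alembert's formula.

**(R1)** The limit defining $Z_0$ is locally uniform, and
$$Z_0=\frac{\mathcal I^{1-a}h}{2(2\pi)^a},\qquad h(q,\omega)=\mathcal Rz_1(-q,\omega)+\partial_q\big(\mathcal Rz_0(-q,\omega)\big).$$
Here $\mathcal R$ is the Radon transform, and $\mathcal I^\mu$ is the Riemann–Liouville integral of order $\mu$ in $q$, taken from $-\infty$.

**(R2)** A free wave with $C_c^\infty$ data is $O(\langle t\rangle^{-a})$, uniformly in $x$.

**(R3)** Let $y$ be a free wave of finite energy. If $y_t$ has $C_c^\infty$ data and radiation field $V$, then $\partial y-\hat\omega r^{-a}V(t-r,\omega)\to0$ in $L^2(\mathbb R^n)$ as $t\to\infty$.

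Let $\mathcal B_k$ be the space of $C^k$ functions of $(q,\omega)$ that vanish for $q\le-R$, with norm
$$\|V\|_{\mathcal B_k}=\max_{|\alpha|\le k}\sup\,\langle q\rangle^{3/2}|\partial_{q,\omega}^\alpha V| .$$
The operator $K$ is bounded on $\mathcal B_k$. By (R1), $Z_0$ is bounded, and both $\partial_qZ_0$ and $U_0=K\partial_qZ_0$ lie in every $\mathcal B_k$. Leibniz's rule gives
$$\|V^2\|_{\mathcal B_k}\le C_k\big(\|V\|_{L^\infty}\|V\|_{\mathcal B_k}+\|V\|_{\mathcal B_{k-1}}^2\big), \tag{4.1}$$
with the last term absent for $k=0$. By Gronwall's inequality and induction on $k$, $\bar U(s)\in\mathcal B_k$ for all $k$ and all $s<s_*$.

Define
$$\bar Z=Z_0+\frac\beta2\int_0^s\bar U^2\,ds',\qquad\text{so that}\quad \bar U=(1-K)\bar Z. \tag{4.2}$$

**Lemma 7.** *Let $Z$ be continuous and vanish for $q\le-R$, and put $U=(1-K)Z$. Then $KZ=\int_{-R}^qU$. For $0<\lambda\le1$ and $q\ge-R$,*
$$U^2+\lambda K(U^2)\ge\frac\lambda4e^{-(q+R)}(Z+\lambda KZ)^2 .$$

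*Proof.* The first claim holds because $\partial_qKZ=Z-KZ=U$. By Cauchy–Schwarz, $(KZ)^2\le(e^{q+R}-1)K(U^2)$. Since $Z+\lambda KZ=U+(1+\lambda)KZ$, a second use of Cauchy–Schwarz gives
$$(Z+\lambda KZ)^2\le\Big(1+\frac4\lambda(e^{q+R}-1)\Big)\big(U^2+\lambda K(U^2)\big).$$
The first factor on the right is at most $4e^{q+R}/\lambda$. ∎

**Lemma 8.** *The bounds (1.3) and the finiteness assertions of Theorem 2 hold. If $s_*<\infty$, then $\bar U$ is unbounded on $[0,s_*)\times[-R,q_1]\times\mathbb S^{n-1}$ for some $q_1$.*

*Proof. An upper bound implies a lower bound.* Let $s_1<s_*$. Suppose $\bar U\le A$ on $[0,s_1]$, where $A\ge\|U_0\|_{L^\infty}$. Let $M$ be the supremum of $|\bar U|$ for $s\le s_1$.

Since $K(\bar U^2)\le M^2$, the function $y=\bar U+M\ge0$ satisfies $y_s\ge-\beta My$. If $M>A$, then $y\ge(M-A)e^{-\beta Ms_1}$. This gives $\sup|\bar U|<M$, a contradiction. Thus $|\bar U|\le A$.

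*Location of blow-up.* From $2\bar U_s\le\beta\bar U^2$ we get
$$\bar U\le \frac{U_0^+}{1-\beta sU_0^+/2}$$
as long as the denominator is positive. Together with the previous step, this proves the lower bound in (1.3).

If $s_*<\infty$, then $\bar U$ is unbounded above. It is at most $2/(\beta s_*)$ wherever $U_0\le1/(\beta s_*)$, and this includes all large $q$. This proves the last assertion.

*Finiteness of $s_*$.* By (4.2) and Lemma 7, $Y^\lambda=\bar Z+\lambda K\bar Z$ satisfies
$$Y^\lambda_s\ge\frac{\beta\lambda}8e^{-(q+R)}(Y^\lambda)^2 .$$
The case $\lambda=1$ gives the upper bound in (1.3).

Now assume $s_*=\infty$ and $(z_0,z_1)\ne(0,0)$. The Riccati inequality forces $Y^\lambda\le0$ everywhere. Letting $\lambda\to0$ gives $\bar Z\le0$.

The two terms of $h$ are respectively even and odd under $(q,\omega)\mapsto(-q,-\omega)$. Since $\mathcal R$ and $\mathcal I^{1-a}$ are injective, $Z_0(q',\omega)\ne0$ at some point. Fix this $\omega$.

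Suppose $Z_0(q_0,\omega)=0$ for some $q_0>q'$. Then (4.2) and $\bar Z\le0$ give $\bar U(s,q_0,\omega)=0$ for all $s$. By (1.2), $K(U_0^2)(q_0,\omega)=0$. So $U_0(\cdot,\omega)$ vanishes for $q\le q_0$, and so does $Z_0=U_0+\int_{-R}^qU_0$. This contradicts the choice of $q'$.

Hence $Z_0(\cdot,\omega)$ is nonpositive, and strictly negative on $[q',\infty)$. For $n=3$ this is impossible, because $Z_0=h/(4\pi)$ vanishes for $q\ge R$. For $n=1,2$ and large $q$, (R1) gives
$$\int z_1\,dx=2(2\pi)^a\,\mathcal I^aZ_0(q,\omega)<0. \qquad ∎$$

Some condition is needed for $n=1$. If $z_0=0$ and $z_1\le0$, then $U_0\le0$ and $s_*=\infty$.

## 5. Approximation of the solution

We work along a sequence of parameters $\varepsilon\to0$, $\gamma\to0$ and $T\ge1$. Put
$$\theta(t)=\varepsilon\Lambda(t)+\gamma t .$$
Let $U(r,q,\omega)$ solve the transport equation
$$2U_r=(1-K)G,\qquad G=\varepsilon\beta r^{-a}U^2-\gamma U,\qquad U|_{r=1}=U_0. \tag{5.1}$$
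Put $H=\frac12\int_1^rG\,dr'$, so that $U=U_0+(1-K)H$.

Fix a smooth $\chi_0:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,\frac13]$ and $1$ on $[\frac12,\infty)$. For $V(r,q,\omega)$ vanishing when $q\le-R$, define
$$[V](t,x)=\chi(t,r)\,r^{-a}V(r,t-r,\omega),\qquad \chi(t,r)=\chi_0\Big(\frac r{t+6R}\Big).$$
On the support of $[V]$ we have $t\ge3R/2$, $r\ge2R$ and $r\simeq\langle t\rangle$. Where $\chi\ne1$ we have $\langle t-r\rangle\ge C^{-1}\langle t\rangle$.

Finally, let $v$ solve $\Box v=F$ with zero data.

**Proposition 9.** *Suppose that $\theta(T)$ is bounded, and that $U$ exists and is uniformly bounded for $1\le r\le T+R$. Then eventually $T^*>T$, and uniformly on $[0,T]$,*
$$\|\partial\psi-\varepsilon\hat\omega[U]\|+\|\partial v-\varepsilon\hat\omega[H]\|\le\varepsilon\big(d(t)+o(1)\big).$$
*Here $d$ is a bounded function, the same for all terms of the sequence, with $d(t)\to0$ as $t\to\infty$.*

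*Proof.* The function $d$ may change from line to line. Note that $Kd$ has the same properties as $d$.

*Step 1: symbols.* Call $V$ a *symbol* if, for all $j$ and $k$, $(r\partial_r)^jV$ is bounded in $\mathcal B_k$, uniformly in $r\in[1,T+R]$ and along the sequence. For a symbol $V$ and $t\le T$,
$$\|[V]\|\le C,\qquad|[V]|_\infty\le C\langle t\rangle^{-a},\qquad\|K[V]-[KV]\|\le C\langle t\rangle^{-1}. \tag{5.2}$$
The first two bounds follow by using polar coordinates. For the third, write
$$K[V]-[KV]=r^{-a}\int_0^te^{-\sigma}\big(\chi(t-\sigma,r)-\chi(t,r)\big)V(r,t-r-\sigma,\omega)\,d\sigma .$$
The difference of cutoffs and its $r$-derivatives are $O(\langle\sigma\rangle^2/\langle t\rangle)$, which gives the bound.

The fields $\partial_j$ and $\Omega_{ij}$ act on radiation fields as $-\omega_j\partial_q$ and $\Omega_{ij}$. They act on $[V]$ in the same way, up to $O(\langle t\rangle^{-1})$ in $L^2$. Applying (R3) to each $\Gamma^\alpha z_L$ therefore gives
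$$\|\partial z_L-\hat\omega[\partial_qZ_0]\|\le d(t). \tag{5.3}$$

The coefficients in (5.1) have bounded integrals over $[1,T+R]$. By (4.1) and Gronwall's inequality, $U$ is bounded in every $\mathcal B_k$. We also have $\varepsilon r^{1-a}+\gamma r\le C\theta(r)\le C$. Repeated differentiation of (5.1) then shows that $U$ is a symbol, and that $(r\partial_r)^jH=O(\theta(r))$ in every $\mathcal B_k$.

Put $W=\int_{-R}^qH\,dq'$. Since $\langle q\rangle^{-3/2}$ is integrable, all derivatives $(r\partial_r)^j\partial^\alpha_{q,\omega}W$ are $O(\theta(r))$.

*Step 2: the approximate solution.* For any function $W(r,q,\omega)$ evaluated at $q=t-r$,
$$\Box(r^{-a}W)=r^{-a}\Big(2W_{rq}-W_{rr}-r^{-2}\big(\Delta_\omega-a(a-1)\big)W\Big). \tag{5.4}$$
For $n=1$ we set $\Delta_\omega=0$.

In our case $2W_{rq}=G$. The other terms in (5.4) are $O(\theta(t)r^{-a}\langle t\rangle^{-2})$ on the support of $[W]$. The same holds for the terms of $\Box[W]$ in which $\chi$ is differentiated, because $\partial^j\chi=O(\langle t\rangle^{-j})$ and $W_q=O(\theta\langle t\rangle^{-3/2})$ where $\chi\ne1$. Similarly, $\partial[W]-\hat\omega[H]=O(r^{-a}\langle t\rangle^{-1})$.

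These bounds persist under $\Gamma^\alpha$. Integrating over $r\le t+R$ gives
$$\|\Box[W]-[G]\|\le C\theta(t)\langle t\rangle^{-3/2},\qquad\|\partial[W]-\hat\omega[H]\|\le C\langle t\rangle^{-1/2}. \tag{5.5}$$

By (2.1), $z=\varepsilon z_L^\varepsilon+v_t$, where $z_L^\varepsilon$ is the free wave with data
$$\big(z_0,\ z_1+\gamma\psi_1-\varepsilon Q(\psi_1,\nabla\psi_0)\big).$$
Also $\psi=\varepsilon e^{-t}\psi_0+Kz$. Accordingly we define
$$v_{\rm ap}=\varepsilon[W],\qquad\psi_{\rm ap}=\varepsilon e^{-t}\psi_0+K\big(\varepsilon z_L^\varepsilon+\partial_tv_{\rm ap}\big).$$
Since $[W]$ vanishes near $t=0$,
$$\varepsilon^{-1}\partial\psi_{\rm ap}=e^{-t}(\psi_1,\nabla\psi_0)+K\partial z_L^\varepsilon+(1-K)\partial[W].$$
Recall that $U=K\partial_qZ_0+(1-K)H$. From (R2), (5.2), (5.3) and (5.5) we obtain
$$|\partial\psi_{\rm ap}|_\infty\le C\varepsilon\langle t\rangle^{-a},\qquad\|\partial\psi_{\rm ap}-\varepsilon\hat\omega[U]\|\le\varepsilon\big(d(t)+o(1)\big). \tag{5.6}$$

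*Step 3: the residual.* Let $E=\Box v_{\rm ap}+\gamma\partial_t\psi_{\rm ap}-Q(\partial\psi_{\rm ap})$. Since $Q(\hat\omega)=\beta$,
$$\begin{aligned}E={}&\varepsilon\big(\Box[W]-[G]\big)+\gamma\big(\partial_t\psi_{\rm ap}-\varepsilon[U]\big)\\&+\big(Q(\varepsilon\hat\omega[U])-Q(\partial\psi_{\rm ap})\big)+\varepsilon^2\beta\chi(1-\chi)r^{-2a}U^2 .\end{aligned}$$
The last term has norm $O(\varepsilon^2\langle t\rangle^{-a-5/2})$. By Lemma 4, (5.2), (5.5) and (5.6),
$$\|E\|\le C\varepsilon\Big(\theta(t)\langle t\rangle^{-3/2}+\theta'(t)\big(d(t)+o(1)\big)\Big).$$
The function $\theta$ is bounded on $[0,T]$ and tends to zero at each fixed $t$. So $\int_0^T\theta\langle t\rangle^{-3/2}\,dt\to0$ by dominated convergence. For every fixed $t_0$,
$$\int_0^T\theta'(t)d(t)\,dt\le\theta(t_0)\sup d+\theta(T)\sup_{t\ge t_0}d(t),$$
so this integral also tends to zero. Hence $\int_0^T\|E\|\,dt=o(\varepsilon)$.

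*Step 4: stability.* The pair $(v-v_{\rm ap},\psi-\psi_{\rm ap})$ solves (3.1) with $D(0)=0$ and
$$f=Q(\partial\psi)-Q(\partial\psi_{\rm ap})-E .$$
Let $y(t)=\int_0^t\|f\|$, for $t\le T$ and $t<T^*$. Lemmas 4 and 6, (5.6) and $\Lambda(T)\le C/\varepsilon$ give
$$y(t)\le o(\varepsilon)+C\varepsilon\int_0^t\langle t'\rangle^{-a}y(t')\,dt'+\frac C\varepsilon\,y(t)^2 .$$
While $y\le\varepsilon/(2C)$, the last term can be absorbed, and Gronwall's inequality gives $y=o(\varepsilon)$. By continuity this holds on the whole interval.

Lemma 6 now gives $\|\partial(\psi-\psi_{\rm ap})\|+\|\partial(v-v_{\rm ap})\|=o(\varepsilon)$. Thus $T^*>T$, and the estimate follows from (5.5) and (5.6). ∎

## 6. The exact lifespan

Define $r=r_\varepsilon(s)$ by $s=\varepsilon\int_1^r\rho^{-a}\,d\rho$. Then $dr/ds\ge1/\varepsilon$ and $s\le\varepsilon\Lambda(r_\varepsilon(s))\le s+\varepsilon$. Put
$$\nu(s)=\gamma\,r_\varepsilon(s)^a/\varepsilon .$$

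**Proposition 10.** *Fix $S>0$, and take a sequence with $\varepsilon\to0$ and $\nu(S)\to0$.*

(a) *If $S<s_*$, then eventually $T^*>r_\varepsilon(S)$. For $0<s<S$ and $r=r_\varepsilon(s)$,*
$$\varepsilon^{-1}r^a\psi_t(r+q,r\omega)\to\bar U(s,q,\omega)\quad\text{locally uniformly in }(q,\omega).$$

(b) *If $S>s_*$, then eventually $T^*\le r_\varepsilon(S)$.*

*Proof of (a).* Let $T=r_\varepsilon(S)$. Then $\gamma T=\nu(S)\varepsilon T^{1-a}\to0$, so $\gamma\to0$ and $\theta(T)$ is bounded. In the variable $s$, (5.1) reads
$$2U_s=(1-K)(\beta U^2-\nu U).$$
The range $r\le T+R$ lies in $s\le S+\varepsilon R$, and $\nu\to0$ uniformly for $r\le T+R$. By continuous dependence, $U$ exists on this range and $U-\bar U\to0$ uniformly. So Proposition 9 applies. The pointwise limit follows from the first bound of Lemma 4, since $t=r+q\to\infty$.

*Proof of (b).* Suppose $T^*>r_\varepsilon(S)$ along a subsequence. Take $q_1$ from Lemma 8.

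Let $w=\int_0^tz\,dt'$. By (2.1), $\Box w-F$ does not depend on $t$, so it vanishes for $r>R$. With $r=r_\varepsilon(s)$, define
$$(W^\varepsilon,Z^\varepsilon,U^\varepsilon)(s,q,\omega)=\varepsilon^{-1}r^a\,(w,z,\psi_t)(r+q,r\omega).$$
For each compact $J\subset(0,S)$, these functions are eventually defined on $J\times[-R,q_1]\times\mathbb S^{n-1}$. They extend smoothly by zero to $q\le-R$, and
$$U^\varepsilon=(1-K)Z^\varepsilon,\qquad Z^\varepsilon=U^\varepsilon+\int_{-R}^qU^\varepsilon,\qquad W^\varepsilon=\int_{-R}^qZ^\varepsilon. \tag{6.1}$$
Formula (5.4), the relation $\partial_r=\varepsilon r^{-a}\partial_s$ and the bound $Q\ge\kappa\psi_t^2$ give
$$2Z^\varepsilon_s\ge\kappa(U^\varepsilon)^2-\nu U^\varepsilon+\mathcal L_\varepsilon W^\varepsilon, \tag{6.2}$$
where
$$\mathcal L_\varepsilon=\partial_s\big(\varepsilon r^{-a}\partial_s\big)+\varepsilon^{-1}r^{a-2}\big(\Delta_\omega-a(a-1)\big).$$

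The operator $\mathcal L_\varepsilon$ is formally self-adjoint, and its coefficients tend to zero locally uniformly in $(0,S)$. Indeed, $\varepsilon r^{-a}\le\varepsilon$ and $\partial_s(\varepsilon r^{-a})=-a/r$. For the last coefficient, use $r\ge s/\varepsilon$ if $n\le2$, and $r=e^{s/\varepsilon}$ if $n=3$.

*Step 1: a local $L^2$ bound.* Let $\zeta\in C_c^\infty(0,S)$. Multiply (6.2) by $\zeta^4$ and integrate over $s$, $q\in[-R,q_1]$ and $\omega$. Integrate by parts in $s$ and $\omega$, and use (6.1):
$$\int\zeta^4(U^\varepsilon)^2\le C\int\zeta^2\big(|U^\varepsilon|+|Z^\varepsilon|+|W^\varepsilon|\big)\le C\Big(\int\zeta^4(U^\varepsilon)^2\Big)^{1/2}.$$
So $U^\varepsilon$ and $W^\varepsilon$ are bounded in $L^2(J\times[-R,q_1]\times\mathbb S^{n-1})$ for every compact $J\subset(0,S)$.

*Step 2: a Riccati inequality.* The operator $1+K$ preserves positivity and commutes with $\partial_s$, $\nu$ and $\mathcal L_\varepsilon$. Apply it to (6.2) and use Lemma 7 with $\lambda=1$. For $Y^\varepsilon=(1+K)Z^\varepsilon$ we get
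$$2Y^\varepsilon_s\ge c_2(Y^\varepsilon)^2+e_\varepsilon,\qquad c_2=\frac\kappa4e^{-(q_1+R)},$$
where $e_\varepsilon=-\nu(1+K)U^\varepsilon+\mathcal L_\varepsilon(1+K)W^\varepsilon$. By Step 1, $e_\varepsilon\to0$ in distributions.

Fix $\zeta\in C_c^\infty(0,S)$ equal to $1$ on $[s_*/2,s_*]$. This is possible because $S>s_*$. Let $\varphi\ge0$ be a test function on $(-R,q_1)\times\mathbb S^{n-1}$ with integral $1$. Test the inequality with $\zeta^2\varphi$, and use
$$4|\zeta\zeta'Y^\varepsilon|\le\frac{c_2}2\zeta^2(Y^\varepsilon)^2+\frac8{c_2}(\zeta')^2 .$$
This gives
$$\limsup\int\zeta^2\varphi\,(Y^\varepsilon)^2\le C_0:=\frac{16}{c_2^2}\int(\zeta')^2\,ds. \tag{6.3}$$
The constant $C_0$ does not depend on $\varphi$.

*Step 3: contradiction.* Part (a) applies with every $S'<s_*$ in place of $S$. With (6.1), it shows that $Y^\varepsilon\to\bar Y:=(1+K)\bar Z$ pointwise for $0<s<s_*$. Apply Fatou's lemma in (6.3) on $[s_*/2,s']$, where $s'<s_*$. Then let $\varphi$ concentrate at a point, and finally let $s'\uparrow s_*$. We obtain
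$$\int_{s_*/2}^{s_*}\bar Y(s,q,\omega)^2\,ds\le C_0\qquad\text{for all }q\le q_1\text{ and all }\omega .$$

By (4.2), $\bar Z$ and $K\bar Z$ are bounded below. Hence $|\bar U|=|\bar Z-K\bar Z|\le\bar Y+C$. So $\int_0^{s_*}\bar U^2\,ds$ is bounded uniformly for $q\le q_1$. By (4.2) again, $\bar Z$, and therefore $\bar U$, is bounded on $[0,s_*)\times[-R,q_1]\times\mathbb S^{n-1}$. This contradicts Lemma 8. ∎

**Proof of Theorem 2.** If $\gamma=0$, or if $n\le2$ and $\gamma=o(\varepsilon^n)$, then $\nu(S)\to0$ for every $S$. Proposition 10 gives $\varepsilon\Lambda(T^*)\to s_*$, which is the stated limit in each dimension. The remaining assertions are in Lemma 8. ∎

**Proof of Theorem 3(2).** For $S'<S$ we have $\nu(S')\le\varepsilon^{-1}e^{-(S-S')/\varepsilon}\to0$. Apply Proposition 10 along an arbitrary admissible sequence, with $S'$ on either side of $s_*$. ∎

## 7. Global existence up to the threshold

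We prove Theorem 3(1). The plan is to follow the solution until dissipation has made it small enough for (3.5).

Suppose the claim fails. Then there is a sequence with $\varepsilon\to0$, $T^*<\infty$ and
$$\varepsilon\log(1/\gamma)\to s_0\in[0,S].$$
If $s_0=0$, this contradicts Theorem 1. So $s_0>0$, and therefore $\gamma/\varepsilon\to0$.

Fix $L\ge1$ and put $T=L/\gamma$. Then $\theta(T)\to s_0+L$. Below, $C$ is independent of $L$, while $O(\cdot)$ and $o(\cdot)$ refer to fixed $L$.

*Step 1: the transport equation up to time $T$.* For $n=3$ the function $Z_0$ has compact support, so it lies in every $\mathcal B_k$. In terms of $Z=Z_0+H$, equation (5.1) is
$$2Z_r=\frac{\varepsilon\beta}r\big((1-K)Z\big)^2-\gamma(1-K)Z,\qquad Z|_{r=1}=Z_0 .$$
We view it as an ordinary differential equation in $\mathcal B_k$. Put $r_1=\varepsilon/\gamma$.

On $[1,r_1]$, the coefficient $\gamma$ has integral at most $\varepsilon$, and $\varepsilon\log r_1\to s_0<s_*$. By continuous dependence, $Z(r)-\bar Z(\varepsilon\log r)\to0$ uniformly on this interval.

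On $[r_1,T+R]$, the coefficient $\varepsilon/r$ has integral $O(\varepsilon\log(1/\varepsilon))$, and $\gamma$ has bounded integral. Put $P_\sigma=\exp(-\frac\sigma2(1-K))$. Continuous dependence now gives, for every $k$,
$$\sup_{r_1\le r\le T+R}\|Z(r)-P_{\gamma r}\bar Z(s_0)\|_{\mathcal B_k}\to0. \tag{7.1}$$
In particular $U=(1-K)Z$ is uniformly bounded. So Proposition 9 applies, and $T^*>T$.

*Step 2: the energy near time $T$.* Let $w$ be given by (3.4). Let $w_L$ be the finite-energy free wave with data $(\Delta^{-1}z_1,z_0)$, so that $\partial_tw_L=z_L$. The function $w-v-\varepsilon w_L$ is a free wave, and comparison of the data gives
$$\|\partial(w-v-\varepsilon w_L)\|=O(\varepsilon^2+\varepsilon\gamma).$$
As in (5.3), (R3) gives $\|\partial w_L-\hat\omega[Z_0]\|\to0$ as $t\to\infty$. By Proposition 9, $\|\partial w\|+\|\partial\psi\|=O(\varepsilon)$ on $[0,T]$, and
$$\|\partial w-\varepsilon\hat\omega[Z]\|=o(\varepsilon)\quad\text{uniformly on }[T/2,T].$$

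For $t\in[T/2,T]$, the support of $[Z]$ lies in $r\ge T/6\ge r_1$. In $\Gamma^\alpha(\hat\omega[Z])$, the terms where a derivative falls on $\chi$, on $r^{-1}$ or on the first argument of $Z$ are $O(1/T)$ in $L^2$. The other terms contain $(\partial^{\alpha'}_{q,\omega}Z)(t-q,q,\omega)$ with $|\alpha'|\le N$. By (7.1), this differs from $\partial^{\alpha'}_{q,\omega}P_{\gamma t}\bar Z(s_0)$ by
$$\langle q\rangle^{-3/2}\big(o(1)+O(\min\{1,\gamma|q|\})\big),$$
which is $o(1)$ in $L^2(dq\,d\omega)$.

The operator $P_\sigma$ is a Fourier multiplier in $q$ of modulus $\exp\big(-\frac{\sigma\xi^2}{2(1+\xi^2)}\big)$. Since $\gamma t\ge L/2$, we conclude that
$$\sup_{[T/2,T]}\|\partial w\|\le C\varepsilon\mu(L)+o(\varepsilon),\qquad\mu(L)=\|P_{L/2}\bar Z(s_0)\|_{H^N(\mathbb R\times\mathbb S^2)}.$$
By dominated convergence, $\mu(L)\to0$ as $L\to\infty$.

*Step 3: conclusion.* Evaluate (3.2) at $t=T$. The initial data and the times $t\le T/2$ contribute $O(\varepsilon e^{-T/2})$. Moreover $\|F\|=O(\varepsilon^2+\gamma\varepsilon)$ on $[0,T]$, so $\|m(T)\|=o(\varepsilon)$. Hence $D(T)\le C\varepsilon\mu(L)+o(\varepsilon)$.

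Since $\varepsilon\Lambda(1/\gamma)\to s_0\le S$,
$$\limsup D(T)\Lambda(1/\gamma)\le CS\mu(L).$$
Choose $L$ so large that the right side is less than $c_0$. Then (3.5) gives $T^*=\infty$ eventually, a contradiction. ∎
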